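\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sphere}{S^{n-1}}
\newcommand{\ball}{B^n_2}
\newcommand{\G}{\gamma_{n+1}}
\newcommand{\GD}{\delta\gamma_{n+1}}
\newcommand{\conv}{\mathrm{Conv}(\mathbb{R}^n)}
\newcommand{\DP}{D_{\varphi}}
\newcommand{\DS}{D_{\psi}}
\newcommand{\mug}{\mu_{\gamma_n}}
\newcommand{\nug}{\nu_{\gamma_n}}
\newcommand{\IB}{{\rm I}^{\infty}_{B^n_2}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\epi}{epi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

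\title[The Gaussian Minkowski problem for epigraphs]{A short solution to the Gaussian Minkowski problem for epigraphs of convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Convex function, epigraph, Gaussian moment measure, Minkowski problem}

\begin{document}

\begin{abstract}
Li and Ye proved that every even, nondegenerate, finite measure on $\Rn$ with finite first moment is a multiple of the Euclidean Gaussian moment measure of a coercive convex function. We give a short and elementary proof by means of an unconstrained minimization. The proof does not use evenness, and it shows that finiteness of the first moment is the necessary and sufficient condition asked for in their problem. A short proof of their variational formula is also included.

\vskip 2mm \noindent {\bf Mathematics Subject Classification (2020):} 26B25 (primary), 52A40, 52A41.
\end{abstract}

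\maketitle

\section{Introduction}

The Gaussian Minkowski problem asks which measures on the sphere arise by differentiating the Gaussian volume of a convex body. It goes back to Gardner, Hug, Weil, Xing and Ye \cite{GHWXY19} and to Huang, Xi and Zhao \cite{HXZ21}; for non-symmetric data see Feng, Liu and Xu \cite{FLX}. Li and Ye \cite{LY25} carried the problem over to epigraphs of convex functions and solved it for even measures. The purpose of this paper is to give a simpler proof of their theorem.

Let $\conv$ be the class of proper, lower semi-continuous convex functions $\varphi:\Rn\to\R\cup\{+\infty\}$, and let
$$\mathcal L=\Big\{\varphi\in\conv:\ \liminf_{|x|\to\infty}\frac{\varphi(x)}{|x|}>0\Big\}.$$
We write $\DP$ for the closure of $\dom\varphi=\{\varphi<+\infty\}$, and $\varphi^*(y)=\sup_x\{\langle x,y\rangle-\varphi(x)\}$ for the Legendre transform. The standard Gaussian measure $\G$ on $\R^{n+1}=\Rn\times\R$ has density
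$$w(x,s)=(2\pi)^{-\frac{n+1}{2}}e^{-\frac{|x|^2+s^2}{2}}.$$
The Gaussian volume of $\varphi$ is $\G(\varphi)=\G(\epi\varphi)$, where $\epi\varphi=\{(x,s):\varphi(x)\le s\}$. Two measures are attached to $\varphi$ in \cite{LY25}: the \emph{Euclidean Gaussian moment measure} on $\Rn$,
$$\mug(\varphi,\vartheta)=\int_{\{x\in\inte\DP:\ \nabla\varphi(x)\in\vartheta\}}w(x,\varphi(x))\,dx,$$
and the \emph{spherical Gaussian moment measure} on $\sphere$,
$$\nug(\varphi,\vartheta)=\int_{\{x\in\partial\DP:\ \nu_{\DP}(x)\in\vartheta\}}\int_{\varphi(x)}^{+\infty}w(x,s)\,ds\,d\mathcal H^{n-1}(x).$$
Here and below, $\nu_K$ is the Gauss map and $h_K$ the support function of a convex set $K$.

These measures represent the first variation
$$\GD(\varphi,\psi)=\lim_{t\to0^+}\frac{\G(\varphi\Box(\psi t))-\G(\varphi)}{t},$$
where $\varphi\Box(\psi t)(x)=\inf_y\{\varphi(x-ty)+t\psi(y)\}$. For other functionals, representations of this kind were obtained by Colesanti and Fragal\`a \cite{CF13}, Rotem \cite{Rot20}, Ulivelli \cite{Uli}, and Fang, Ye and Zhang \cite{FYZ24}. In Section \ref{s3} we prove the following.

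\vskip 2mm\noindent{\bf Theorem \ref{variation}.} {\em Let $\varphi,\psi\in\conv$ with $\inte\DP\neq\emptyset$. Assume that $\psi^*\le\alpha\varphi^*+\ell$ for some $\alpha>0$ and some affine function $\ell$. Then
\begin{equation}\label{vari}
\GD(\varphi,\psi)=\int_{\Rn}\psi^*\,d\mug(\varphi,\cdot)+\int_{\sphere}h_{\DS}\,d\nug(\varphi,\cdot),
\end{equation}
and both integrals converge absolutely.}

\vskip 2mm
This contains \cite[Theorem 3.7]{LY25}, where it is also assumed that $\varphi\in\mathcal L$, that the origin $o$ lies in $\inte\DP$, that $\inf\psi^*>-\infty$, and that $\ell$ is constant. Our main concern, however, is the following question \cite[Problem 3.10]{LY25}.

\begin{prob}[The Euclidean Gaussian Minkowski problem]\label{problem}
Which nonzero finite Borel measures $\mu$ on $\Rn$ can be written as $\mu=\tau\mug(\varphi,\cdot)$ with $\varphi\in\mathcal L$ and $\tau>0$?
\end{prob}

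The main theorem of Li and Ye \cite[Theorem 4.6]{LY25} says that $\mu$ has this form if it is even, has finite first moment, and is not concentrated on a proper subspace. Their proof minimizes $\int\varphi^*d\mu$ under the constraints $\varphi^*\ge0$ and $\G(\varphi)=\frac12$. After a compactness argument adapted from \cite{CK15}, they show that the Legendre transform of the limit is strictly positive, and they recover the volume constraint by truncation. They then prove that the volume is $C^1$ along two-parameter perturbations, in order to apply the Lagrange multiplier rule. The reason for working with constraints is that $\G(\varphi)$, unlike $\int e^{-\varphi}$, has no scaling law under $\varphi\mapsto\varphi+a$.

We observe that no scaling law is needed. One can minimize
\begin{equation}\label{J}
J(\varphi)=\int_{\Rn}\varphi^*\,d\mu-\log\G(\varphi)
\end{equation}
over the whole of $\conv$. If $\epi\varphi$ is at distance $d$ from the origin, then the first term is at least $-Cd$, while the second is at least $d^2/2$. So the epigraphs of a minimizing sequence all meet a fixed ball, and this is enough for compactness. As there is no constraint, the Euler--Lagrange equation follows from one derivative at $t=0$.

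\vskip 2mm\noindent{\bf Theorem \ref{main}.} {\em Let $\mu$ be a nonzero finite Borel measure on $\Rn$ with finite first moment. Then there is $\varphi\in\conv$ with $\G(\varphi)>0$ such that
\begin{equation}\label{solution}
\mu=\frac{\mug(\varphi,\cdot)}{\G(\varphi)}=\frac{|\mu|}{\mug(\varphi,\Rn)}\,\mug(\varphi,\cdot),
\end{equation}
where $|\mu|=\mu(\Rn)$. Moreover, $\varphi\in\mathcal L$ provided that
\begin{equation}\label{half}
\mu\big(\{y:\langle y,v\rangle>0\}\big)>0\quad\text{for all }v\in\sphere.
\end{equation}
In particular, $\varphi\in\mathcal L$ if $\mu$ is even and not concentrated on a proper subspace.}

\vskip 2mm
The proof consists of Lemma \ref{derivative} and the first half of Section \ref{s4}, and it is independent of Section \ref{s3}. The rest of Section \ref{s4} contains complements. Corollary \ref{full} answers Problem \ref{problem} completely. Remark \ref{extra} recovers two properties which the solution of Li and Ye has by construction, namely evenness and $\G(\varphi)=\frac12$.

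Several ingredients come from earlier work. The functional \eqref{J} is the Gaussian analogue of the one used for moment measures by Cordero-Erausquin and Klartag \cite{CK15}; see also Berman and Berndtsson \cite{BB13}. For symmetric convex bodies, Huang, Xi and Zhao \cite{HXZ21} maximize $\frac1\alpha\gamma_n(K)^\alpha-\int h_Kd\mu$ without constraint for $0<\alpha<\frac1n$, and \eqref{J} corresponds formally to $\alpha=0$. The use of weighted convex sets in $\R^{n+1}$ for problems on convex functions appears in the work of Ulivelli \cite{Uli0,Uli}. Our contribution is the remark that Gaussian decay makes \eqref{J} coercive with respect to the distance of the epigraph from the origin, and that no other a priori estimate is required.

\section{Preliminaries}\label{s2}

We use the following textbook facts; see \cite[Sections 12, 23 and 25]{Roc70}. The Legendre transform reverses order, satisfies $f^{**}\le f$ for every function $f$, and is an involution of $\conv$. The boundary of a convex set is Lebesgue null. A function $\varphi\in\conv$ is differentiable at almost every $x\in\dom\varphi$, and at such a point
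\begin{equation}\label{young}
\varphi(x)+\varphi^*(y)-\langle x,y\rangle\ge0,\quad\text{with equality exactly for }y=\nabla\varphi(x).
\end{equation}
Directly from the definitions,
\begin{equation}\label{support}
h_{\epi\varphi}(y,-1)=\varphi^*(y)\quad\text{and}\quad h_{\epi\varphi}(y,0)=h_{\DP}(y).
\end{equation}
We denote by ${\rm I}^\infty_K$ the function equal to $0$ on $K$ and to $+\infty$ elsewhere. For the closed unit ball $\ball$ one has $(\IB)^*(y)=|y|$.

The pointwise derivative in the next proof is well known \cite{Gan94,BB13,Rot20}, and the integrated form is \cite[Lemma 4.5]{LY25}. We prove both, to keep the paper self-contained.

\begin{lemma}\label{derivative}
Let $\varphi\in\conv$, let $g:\Rn\to\R$ be bounded and continuous, and put $\varphi_t=(\varphi^*+tg)^*$ for $t\in\R$. Then $\varphi_t\in\conv$, $\dom\varphi_t=\dom\varphi$, $\varphi_t^*\le\varphi^*+tg$, and
$$\frac{d}{dt}\Big|_{t=0}\G(\varphi_t)=\int_{\Rn}g\,d\mug(\varphi,\cdot).$$
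\end{lemma}

\begin{proof}
Let $|g|\le M$. Then $\varphi-M|t|\le\varphi_t\le\varphi+M|t|$. Together with $f^{**}\le f$, this gives the first three assertions.

Let $\varphi$ be differentiable at $x$, let $y_0=\nabla\varphi(x)$, and let $\Delta(y)$ be the left side of \eqref{young}. For $t>0$,
$$\frac{\varphi(x)-\varphi_t(x)}{t}=\inf_{y\in\Rn}\Big\{\frac{\Delta(y)}{t}+g(y)\Big\}.$$
Fix $\varepsilon>0$. Since $\Delta$ is lower semi-continuous and vanishes only at $y_0$, it is at least some $\delta>0$ on the sphere $|y-y_0|=\varepsilon$. By convexity, the same bound holds outside this sphere. So when $2Mt\le\delta$, the infimum lies between $\min_{|y-y_0|\le\varepsilon}g(y)$ and $g(y_0)$. Hence the quotient tends to $g(y_0)$ as $t\to0^+$. Replacing $g$ by $-g$ gives the same limit as $t\to0^-$. Finally,
$$\frac{\G(\varphi_t)-\G(\varphi)}{t}=\int_{\dom\varphi}\bigg(\frac1t\int_{\varphi_t(x)}^{\varphi(x)}w(x,s)\,ds\bigg)dx.$$
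The expression in parentheses is bounded in absolute value by $Mw(x,0)$ and tends almost everywhere to $g(\nabla\varphi(x))\,w(x,\varphi(x))$. Dominated convergence finishes the proof.
\end{proof}

\section{The variational formula for the Gaussian volume of epigraphs}\label{s3}

We use polar coordinates in $\R^{n+1}$ centered at an interior point of the epigraph, so that both terms of \eqref{vari} come from a single computation. Differentiating the radial function is the method of \cite{HLYZ16}, applied to the Gaussian volume of convex bodies in \cite{HXZ21}. The comparison with dilates is taken from \cite{FYZ24,LY25}.

Let $C\subseteq\R^{n+1}$ be closed and convex with $o\in\inte C$, and let $\rho(u)=\sup\{r>0:ru\in C\}\in(0,+\infty]$ for $u\in S^n$. For Borel functions $F\ge0$, one has the radial change of variables
\begin{equation}\label{radial}
\int_{\partial C}F\,d\mathcal H^n=\int_{\{\rho<\infty\}}F(\rho(u)u)\,\frac{\rho(u)^n}{\langle u,\nu_C(\rho(u)u)\rangle}\,du.
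\end{equation}
This is standard for convex bodies (see \cite[Section 2]{HLYZ16}), and it follows in general by intersecting $C$ with large balls.

\begin{lemma}\label{sets}
Let $K,L\subseteq\R^{n+1}$ be nonempty closed convex sets such that $\inte K\ne\emptyset$ and $L$ lies in a translate of $\alpha K$ for some $\alpha>0$. Then
$$\lim_{t\to0^+}\frac{\G(K+tL)-\G(K)}{t}=\int_{\partial K}h_L(\nu_K)\,w\,d\mathcal H^n,$$
and the integral converges absolutely.
\end{lemma}

\begin{proof}
Fix $p\in\inte K$ and $q_0\in L$, and set $C=K-p$. As $o\in\inte C$, there is $c>0$ with $L\subseteq cC$ and $-q_0\in cC$. Hence, for $0<t\le\frac1{2c}$,
$$(1-ct)C\subseteq C+tq_0\subseteq C+tL\subseteq(1+ct)C.$$
The radial functions $\rho_t$ of $C+tL$ and $\rho$ of $C$ therefore satisfy $(1-ct)\rho\le\rho_t\le(1+ct)\rho$, and
\begin{equation}\label{polar}
\frac{\G(K+tL)-\G(K)}{t}=\int_{\{\rho<\infty\}}\bigg(\frac1t\int_{\rho(u)}^{\rho_t(u)}w(p+ru)\,r^n\,dr\bigg)du.
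\end{equation}
The inner interval has length at most $ct\rho(u)$, and $\rho(u)\le2r$ on it. So the expression in parentheses is bounded in absolute value by the constant $2c\sup_z|z|^{n+1}w(p+z)$.

The gauge $\|z\|_C=\inf\{\lambda>0:z\in\lambda C\}$ is finite, convex and positively homogeneous. Thus, for almost every $u$ with $\rho(u)<\infty$, it is differentiable at $z=\rho(u)u$, and its gradient there is a positive multiple of $\nu=\nu_C(z)$. For such $u$ we claim that
\begin{equation}\label{rho}
\lim_{t\to0^+}\frac{\rho_t(u)-\rho(u)}{t}=\frac{h_L(\nu)}{\langle u,\nu\rangle}.
\end{equation}
The upper bound follows from
$$\rho_t(u)\langle u,\nu\rangle\le h_{C+tL}(\nu)=\rho(u)\langle u,\nu\rangle+th_L(\nu).$$
For the lower bound, let $a<h_L(\nu)/\langle u,\nu\rangle$ and choose $q\in L$ with $\langle au-q,\nu\rangle<0$. For small $t>0$ one has $\|z+t(au-q)\|_C<1$. Hence $z+tau\in C+tL$, and so $\rho_t(u)\ge\rho(u)+ta$. This proves \eqref{rho}. Now apply dominated convergence in \eqref{polar}, followed by \eqref{radial}.
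\end{proof}

\begin{thm}\label{variation}
Let $\varphi,\psi\in\conv$ with $\inte\DP\neq\emptyset$. Assume that $\psi^*\le\alpha\varphi^*+\ell$ for some $\alpha>0$ and some affine function $\ell$. Then \eqref{vari} holds, and both integrals converge absolutely.
\end{thm}

\begin{proof}
Put $K=\epi\varphi$, $L=\epi\psi$, and write $\ell(y)=\langle b,y\rangle+\beta$. By \eqref{support}, $\alpha\varphi^*+\ell$ is the Legendre transform of the function with epigraph $\alpha K+(b,-\beta)$. So $L\subseteq\alpha K+(b,-\beta)$. The epigraph of $\varphi\Box(\psi t)$ lies between the convex set $K+tL$ and its closure, and hence has the same measure. By Lemma \ref{sets},
$$\GD(\varphi,\psi)=\int_{\partial K}h_L(\nu_K)\,w\,d\mathcal H^n.$$
Over $\inte\DP$, the set $\partial K$ is the graph of $\varphi$, on which $\nu_K\,d\mathcal H^n=(\nabla\varphi(x),-1)\,dx$. The rest of $\partial K$ is $\{(x,s):x\in\partial\DP,\ s\ge\varphi(x)\}$, on which $\nu_K=(\nu_{\DP}(x),0)$ almost everywhere and $d\mathcal H^n=ds\,d\mathcal H^{n-1}(x)$. By \eqref{support} for $\psi$, these two parts give the two terms of \eqref{vari}.
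\end{proof}

The choice $\psi=\IB$ is allowed whenever $\inte\DP\ne\emptyset$. Indeed, if $\varphi\le s_0$ on $x_0+\varepsilon\ball$, then $\varphi^*(y)\ge\varepsilon|y|+\langle x_0,y\rangle-s_0$. Therefore
\begin{equation}\label{perimeter}
\GD(\varphi,\IB)=\int_{\Rn}|y|\,d\mug(\varphi,y)+\nug(\varphi,\sphere)<\infty.
\end{equation}

\section{Solving the Euclidean Gaussian Minkowski problem without constraints}\label{s4}

Let $\mu$ be a nonzero Borel measure on $\Rn$ with
$$m=\int_{\Rn}(1+|y|)\,d\mu(y)<\infty.$$
For $\varphi\in\conv$, let $p=(x_0,s_0)$ be the point of $\epi\varphi$ nearest to the origin, and put $d_\varphi=|p|$. Then
\begin{equation}\label{linear}
\varphi^*(y)\ge\langle x_0,y\rangle-s_0\ge-d_\varphi(1+|y|).
\end{equation}
Every $z\in\epi\varphi$ satisfies $\langle z-p,p\rangle\ge0$, that is, $|z|^2\ge|p|^2+|z-p|^2$. Hence
\begin{equation}\label{quadratic}
\G(\varphi)\le e^{-d_\varphi^2/2}\int_{\R^{n+1}}w(z-p)\,dz=e^{-d_\varphi^2/2}.
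\end{equation}
Thus \eqref{J} defines a functional $J:\conv\to\R\cup\{+\infty\}$, and
\begin{equation}\label{coercive}
J(\varphi)\ge\tfrac12d_\varphi^2-m\,d_\varphi.
\end{equation}

The next lemma is the usual selection argument for closed sets (compare \cite[Chapter 4]{RW98}), combined with Fatou's lemma.

\begin{lemma}\label{selection}
Let $\varphi_j\in\conv$ be such that $d_{\varphi_j}$ and $\int\varphi_j^*d\mu$ are bounded from above. Then there is $\varphi\in\conv$ such that, along a subsequence,
$$\int_{\Rn}\varphi^*d\mu\le\liminf_{j\to\infty}\int_{\Rn}\varphi_j^*\,d\mu\quad\text{and}\quad\G(\varphi)\ge\limsup_{j\to\infty}\G(\varphi_j).$$
\end{lemma}

\begin{proof}
Let $K_j=\epi\varphi_j$. The functions $\dist(\cdot,K_j)$ are $1$-Lipschitz, convex, nonincreasing in the last variable, and bounded at the origin. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to a function $f$. The set $K=\{f=0\}$ is closed, convex and stable under upward translations. It is nonempty, because all $K_j$ meet a fixed ball.

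A point outside $K$ lies outside $K_j$ for all large $j$. Fatou's lemma for the complements gives $\G(K)\ge\limsup_j\G(K_j)$.

A point of $K$ is a limit of points $z_j\in K_j$, so $h_K(y,-1)\le\liminf_j\varphi_j^*(y)$ by \eqref{support}. In view of \eqref{linear}, Fatou's lemma applies again and gives
$$\int_{\Rn}h_K(y,-1)\,d\mu(y)\le\liminf_{j\to\infty}\int_{\Rn}\varphi_j^*\,d\mu<\infty.$$
As $\mu\neq0$, the value $h_K(y,-1)$ is finite for some $y$, which means that $K$ lies above the graph of an affine function. Hence $K=\epi\varphi$ for some $\varphi\in\conv$, and $h_K(\cdot,-1)=\varphi^*$.
\end{proof}

\begin{pro}\label{minimizer}
The functional $J$ attains a finite minimum on $\conv$.
\end{pro}

\begin{proof}
We have $J(\IB)<\infty$, so $\inf J$ is finite by \eqref{coercive}. Along a minimizing sequence, $d_{\varphi_j}$ is bounded by \eqref{coercive}, and $\int\varphi_j^*d\mu\le J(\varphi_j)$ is bounded from above. The function $\varphi$ given by Lemma \ref{selection} satisfies $J(\varphi)\le\lim_jJ(\varphi_j)$.
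\end{proof}

\begin{thm}\label{main}
Let $\mu$ be a nonzero finite Borel measure on $\Rn$ with finite first moment. Then there is $\varphi\in\conv$ with $\G(\varphi)>0$ satisfying \eqref{solution}. Moreover, $\varphi\in\mathcal L$ if \eqref{half} holds, and in particular if $\mu$ is even and not concentrated on a proper subspace.
\end{thm}

\begin{proof}
Let $\varphi$ minimize $J$. Since $J(\varphi)$ is finite, $\G(\varphi)>0$ and $\varphi^*$ is $\mu$-integrable. For $g$ and $\varphi_t$ as in Lemma \ref{derivative}, and for all $t\in\R$,
$$0\le J(\varphi_t)-J(\varphi)\le t\int_{\Rn}g\,d\mu-\log\G(\varphi_t)+\log\G(\varphi).$$
The right side vanishes at $t=0$, so its derivative there is zero:
$$\int_{\Rn}g\,d\mu=\frac1{\G(\varphi)}\int_{\Rn}g\,d\mug(\varphi,\cdot).$$
As $g$ is an arbitrary bounded continuous function, this is the first equality in \eqref{solution}. The second follows by comparing total masses.

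The convex set $\dom\varphi^*$ has full $\mu$-measure. Under \eqref{half} it lies in no half-space $\{y:\langle y,v\rangle\le0\}$, so it contains $o$ in its interior. Then $\varphi^*\le b$ on $\varepsilon\ball$ for some $\varepsilon>0$ and $b\in\R$. This gives $\varphi(x)\ge\varepsilon|x|-b$, and so $\varphi\in\mathcal L$. Finally, an even measure for which \eqref{half} fails at $v$ is concentrated on $v^\perp$.
\end{proof}

The theorem of Li and Ye is now proved. We end with three complements.

\begin{cor}\label{full}
A nonzero finite Borel measure $\mu$ on $\Rn$ equals $\tau\mug(\varphi,\cdot)$ for some $\varphi\in\mathcal L$ and $\tau>0$ if and only if its first moment is finite.
\end{cor}

\begin{proof}
If $\mug(\varphi,\cdot)\ne0$, then $\inte\DP\ne\emptyset$, and the first moment is finite by \eqref{perimeter}; this direction is also \cite[Lemma 2.4]{LY25}. For the converse, minimize $J$ over the functions $\varphi\in\conv$ with $\dom\varphi\subseteq\ball$. (A similar restriction is used for ordinary moment measures in \cite{BR26}.) This class lies in $\mathcal L$, contains $\IB$, and is preserved by the limit in Lemma \ref{selection} and by the perturbation in Lemma \ref{derivative}. So the proofs of Proposition \ref{minimizer} and of \eqref{solution} apply without change.
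\end{proof}

\begin{rem}
A minimizer $\varphi$ of $J$ over all of $\conv$ also satisfies $\nug(\varphi,\cdot)=0$. Indeed, for $t>0$ the function $\varphi\Box(\IB t)$ belongs to $\conv$ and has Legendre transform $\varphi^*+t|\cdot|$. Minimality, \eqref{perimeter} and \eqref{solution} then give
$$0\le\int_{\Rn}|y|\,d\mu(y)-\frac{\GD(\varphi,\IB)}{\G(\varphi)}=-\frac{\nug(\varphi,\sphere)}{\G(\varphi)}.$$
\end{rem}

\begin{rem}\label{extra}
Instead of $\tau=1/\G(\varphi)$, one may prescribe $\G(\varphi)=\theta$ for any $\theta\in(0,1)$. To do so, minimize $\int\varphi^*d\mu$ subject to $\G(\varphi)\ge\theta$. The function ${\rm I}^\infty_{R\ball}-R$ is admissible for large $R$, and \eqref{quadratic} bounds $d_\varphi$ on the admissible class. So Lemma \ref{selection} gives a minimizer $\varphi$ with $\varphi^*$ integrable. It has $\G(\varphi)=\theta$, since otherwise $\varphi+\varepsilon$ would do better for small $\varepsilon>0$. Let $\bar g$ be the mean of a bounded continuous $g$ with respect to $\mug(\varphi,\cdot)$, and let $\varepsilon>0$. By Lemma \ref{derivative}, the perturbation by $g-\bar g+\varepsilon$ is admissible for small $t>0$, whence $\int(g-\bar g+\varepsilon)\,d\mu\ge0$. Letting $\varepsilon\to0$ and replacing $g$ by $-g$, we get $\int g\,d\mu=|\mu|\bar g$. Thus $\mu=\frac{|\mu|}{\mug(\varphi,\Rn)}\mug(\varphi,\cdot)$, and $\varphi\in\mathcal L$ under \eqref{half} as before.

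With either normalization, $\varphi$ can be chosen even when $\mu$ is even. It suffices to minimize over even functions and to use even $g$. Lemmas \ref{derivative} and \ref{selection} preserve evenness, and an even measure is determined by the integrals of even test functions.
\end{rem}

\end{document}
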